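# Entropic transport convolutions and a fractional Grace theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi and Johnston showed that, to the right of the supports, the logarithmic potential of a free convolution or compression is the value of an entropic transport problem with entropy weight $\beta=1$. They asked for which other $\beta$ this value is a potential. We prove that it is the potential of a probability measure for every $\beta\ge1$, for all three operations, and that the threshold is sharp. For sums of three or more variables, only $\beta=1$ works in general. We also extend their additive formula to all complex $z$, including the support, up to the optimal error $\frac12\log 2$. The main tool is an extension of Grace's apolarity theorem to fractional exponents.

## 1. Introduction

### Notation

Let $\mathbb H$ be the open upper half-plane. Logarithms, arguments and powers are principal unless stated otherwise. For a measure $\rho$ on $\mathbb R$ put
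$$L_\rho(z)=\int\log(z-t)\,\rho(dt),\qquad U_\rho(z)=\int\log|z-t|\,\rho(dt),\qquad G_\rho(z)=\int\frac{\rho(dt)}{z-t}.$$
For a coupling $\Pi$, let $H(\Pi)$ be its relative entropy with respect to the product of its marginals. Suprema and infima over $\Pi$ run over couplings with $H(\Pi)<\infty$.

Unless stated otherwise, $\mu,\nu,\mu_j$ are compactly supported probability measures on $\mathbb R$. The symbol $\odot$ means $+$ or $\times$, and $\boxdot$ means $\boxplus$ or $\boxtimes$ accordingly. When $\odot=\times$ we assume $\operatorname{supp}\nu\subset[0,\infty)$. Let $I_\mu$ be the convex hull of $\operatorname{supp}\mu$, and let $J=\{x\odot y:x\in I_\mu,\ y\in I_\nu\}$.

For $0<\beta<\infty$ and $0<\tau\le1$ define
$$F_\beta(z)=\sup_\Pi\Big\{\int\log|z-x\odot y|\,d\Pi-\beta H(\Pi)\Big\},\qquad z\in\mathbb C,$$
$$C_\beta(z)=\sup_\Pi\Big\{\int \mathbf 1_{y>1-\tau}\log(z-x)\,d\Pi-\beta H(\Pi)\Big\},\qquad z>\max I_\mu .$$
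In the first formula $\Pi$ couples $\mu$ with $\nu$. In the second it couples $\mu$ with Lebesgue measure on $[0,1]$. We write $F^{(d)}_\beta$ for the analogue of $F_\beta$ with marginals $\mu_1,\dots,\mu_d$ and integrand $\log|z-x_1-\dots-x_d|$.

A function *is a potential* if it equals $L_\rho(z)$ for all large real $z$, for some probability measure $\rho$ with support bounded above.

### Previous results

The main theorem of Arizmendi and Johnston [AJ, Theorem 1.1] states that
$$U_{\mu\boxdot\nu}=F_1\ \text{ on }(\max J,\infty),\qquad \tau U_{[\mu]_\tau}=C_1\ \text{ on }(\max I_\mu,\infty),\tag{1}$$
where $[\mu]_\tau$ is the free compression. Similarly, $U_{\mu_1\boxplus\dots\boxplus\mu_d}(z)=F_1^{(d)}(z)$ for $z>\sum_j\max I_{\mu_j}$ [AJ, Theorem 2.2]. They show that (1) can fail inside the support [AJ, Appendix B].

Their Problem 2.5 asks for which $\beta$ the additive $F_\beta$ is a potential. They note the cases $\beta=0,1,\infty$. For the single pair $\mu=\nu=\frac12(\delta_0+\delta_1)$ they announce, without proof, that the admissible positive values are $\beta\ge\frac12$. I know of no earlier general result for any other $\beta$.

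Concetti, Belius and Genovese [CBG] give another variational formula for $U_{\mu\boxplus\nu}$, in terms of the $R$-transform. Heinävaara [H] sharpens the comparison of free and classical convolution that follows from (1). Mergny [M] proves positivity of the high-temperature convolution, which also interpolates between $*$ and $\boxplus$. That operation differs from the one constructed here (see §6.2).

### New results

**Theorem A (all $\beta\ge1$).** *Let $1\le\beta<\infty$.*

1. *There is a unique probability measure $\mu\boxdot_\beta\nu$ on $J$ such that $U_{\mu\boxdot_\beta\nu}(z)=F_\beta(z)$ for all $z>\max J$.*
2. *There is a unique probability measure $[\mu]_{\tau,\beta}$ on $I_\mu$ such that $\tau U_{[\mu]_{\tau,\beta}}(z)=C_\beta(z)$ for all $z>\max I_\mu$.*
3. *These measures are weakly continuous in $\beta$. At $\beta=1$ they are the free operations. As $\beta\to\infty$ they tend respectively to the law of $x\odot y$ under $\mu\otimes\nu$, and to $\mu$.*
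4. *The operation $\boxplus_\beta$ is increasing in each argument for the stochastic order. In the Kolmogorov distance,*
$$d_K(\mu\boxplus_\beta\nu,\ \mu'\boxplus_\beta\nu')\le d_K(\mu,\mu')+d_K(\nu,\nu').$$
*It therefore extends to all probability measures on $\mathbb R$. The additive identity in part 1 holds, with values in $(-\infty,\infty]$, whenever $z>\sup\operatorname{supp}\mu+\sup\operatorname{supp}\nu$. No moment assumption is needed.*

**Theorem B (all complex $z$).**

1. *For every $z\in\mathbb C$,*
$$F_1(z)-\tfrac12\log2\ \le\ U_{\mu\boxplus\nu}(z)\ \le\ F_1(z),$$
*and the constant $\frac12\log2$ is optimal. For every $d\ge2$,*
$$F^{(d)}_1(z)-\tfrac12\ \le\ U_{\mu_1\boxplus\dots\boxplus\mu_d}(z)\ \le\ F_1^{(d)}(z).$$
2. *For $1<\beta<\infty$, both operations, and every $z\in\mathbb C$,*
$$F_\beta(z)+\beta\log\cos\frac{\pi}{2\beta}\ \le\ U_{\mu\boxdot_\beta\nu}(z)\ \le\ F_\beta(z).$$
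*The order $1/\beta$ of this error as $\beta\to\infty$ is optimal.*
3. *For $1\le\beta<\infty$ and $s\in\mathbb R$,*
$$(\mu\boxplus_\beta\nu)(\{s\})=\inf_\Pi\Pi(x+y=s).$$
*In particular, the atoms and their masses do not depend on $\beta$.*

**Theorem C (sharpness).** *Let $0<\beta<\infty$ and $p,q\in(0,1)$. Let $\mu=(1-p)\delta_{a_0}+p\delta_{a_1}$ and $\nu=(1-q)\delta_{b_0}+q\delta_{b_1}$, where $a_0<a_1$ and $b_0<b_1$.*

1. *If $(p,q)\ne(\frac12,\frac12)$, the additive $F_\beta$ is a potential if and only if $\beta\ge1$. If $p=q=\frac12$, it is a potential if and only if $\beta\ge\frac12$.*
2. *For every $\beta<1$, Theorem A also fails for multiplication, and for compression with any $\tau\in(0,1)$.*
3. *For each $d\ge3$, the function $F_\beta^{(d)}$ is a potential for all $\mu_1,\dots,\mu_d$ if and only if $\beta=1$.*

Thus the positive finite values of $\beta$ that are admissible for all pairs in Problem 2.5 of [AJ] are exactly $\beta\ge1$. For a fixed $\beta<1$, we classify the admissible pairs only among two-point laws.

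The key input concerns the permanents
$$P_N(x;y)=\sum_{\sigma\in S_N}\prod_{i=1}^N(x_i-y_{\sigma(i)})^\theta,\qquad Q_N(x;y)=\sum_{\sigma\in S_N}\prod_{i=1}^N|x_i-y_{\sigma(i)}|^\theta .$$

**Theorem D (fractional Grace theorem).** *Let $0<\theta\le1$, $x\in\mathbb H^N$, and $\operatorname{Im}y_j\le0$ for all $j$.*

1. *$P_N(x;y)\ne0$.*
2. *With all variables except $x_i$ fixed, $\partial_{x_i}P_N/P_N=\theta\,G_\lambda(x_i)$ on $\mathbb H$, for a positive measure $\lambda$ on $\mathbb R$ of mass at most $1$.*
3. *$|P_N|\ge\cos(\pi\theta/2)^{N-1}Q_N$.*

For $\theta=1$, part 1 is Grace's theorem [G] in its permanent form (see [BHVW]). Our proof combines Laguerre's polar derivative with Barvinok's method of controlling the angles between the terms of a row expansion [Ba]. The passage from permutations to entropic transport follows [AJ].

We use two standard facts.

* **Nevanlinna representation** (see [MS, Chapter 3]). Suppose $g$ is holomorphic on $\mathbb H$, $\operatorname{Im}g\le0$, and $m=\limsup_{\eta\to\infty}\eta|g(i\eta)|<\infty$. Then $g=G_\rho$ for a positive measure $\rho$ of mass $m$. This measure vanishes on any open interval to which $g$ extends continuously with real values.
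* **Gibbs' inequality.** For bounded $f$ and any coupling $\Pi$ of $\mu_1,\dots,\mu_d$,
$$\int f\,d\Pi-H(\Pi)\le\log\int e^f\,d(\mu_1\otimes\dots\otimes\mu_d).\tag{2}$$

## 2. Proof of Theorem D

**Lemma 1.** *Let $f$ be holomorphic on $\mathbb H$, with $\theta f(x)+(t-x)f'(x)\ne0$ for all $x,t\in\mathbb H$. Then $f$ has no zeros, and $f'/f=\theta G_\lambda$ for a positive measure $\lambda$ of mass at most $1$.*

*Proof.* Taking $t=x$ shows that $f$ has no zeros. Put $g=f'/(\theta f)$. If $g(x)\neq0$, the hypothesis says that $x-1/g(x)\notin\mathbb H$, that is, $\operatorname{Im}(1/g(x))\ge\operatorname{Im}x$. Hence $\operatorname{Im}g\le0$ and $|g(x)|\le1/\operatorname{Im}x$ everywhere. Apply the Nevanlinna representation. ∎

**Lemma 2.** *Let $y,y'\in-\mathbb H$. On $\Sigma=\mathbb H\cup\mathbb R\cup\{\infty\}$ define*
$$\alpha(u)=\arg(u-y)-\arg(u-y'),\qquad\alpha(\infty)=0.$$
*Then $\max_\Sigma\alpha-\min_\Sigma\alpha<\pi$.*

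*Proof.* We may assume $y\ne y'$. The Möbius map $M(u)=(u-y)/(u-y')$ has its zero and its pole outside $\Sigma$. So $M(\Sigma)$ is a closed Euclidean disc not containing $0$, and it lies in a sector of opening less than $\pi$. The function $\alpha$ is a continuous argument of $M$ on the connected set $\Sigma$. ∎

Let $\mathcal D_N=\mathbb H^N\times(-\mathbb H)^N$. We prove by induction on $N$ that
$$\theta P_N+(t-x_1)\,\partial_{x_1}P_N\ne0\qquad\text{for all }(x;y)\in\mathcal D_N,\ t\in\mathbb H,\tag{3}$$
and that part 3 holds on $\mathcal D_N$. For $N=1$, the left side of (3) is $\theta(t-y_1)(x_1-y_1)^{\theta-1}\neq0$, and part 3 is trivial.

Let $N\ge2$. By induction, $P_{N-1}$ has no zeros on the convex set $\mathcal D_{N-1}$, so it has a holomorphic logarithm $\Lambda$ there. This logarithm is symmetric in the $y$ variables. Indeed, permuting them changes $\Lambda$ by a constant, and the constant vanishes when they are all equal.

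We have $P_{N-1}(x;y)=P_{N-1}(-y;-x)$. So the induction hypothesis and Lemma 1 apply to each $y$ variable after reflection. As a function of one such variable $v\in-\mathbb H$, with the others fixed,
$$\partial_v\Lambda=\theta\int_{\mathbb R}\frac{\lambda(du)}{v-u},\qquad\lambda\ge0,\quad\lambda(\mathbb R)\le1.\tag{4}$$

Now fix $(x;y)\in\mathcal D_N$ and $t\in\mathbb H$. Let $\ell_j$ be the value of $\Lambda$ at the point obtained by deleting $x_1$ and $y_j$. Expansion along the first row gives $P_N=\sum_j(x_1-y_j)^\theta e^{\ell_j}$. Therefore
$$\theta P_N+(t-x_1)\partial_{x_1}P_N=\theta\sum_{j=1}^N(t-y_j)(x_1-y_j)^{\theta-1}e^{\ell_j}.\tag{5}$$
The $j$th term is a positive multiple of $e^{i\phi_j}$, where
$$\phi_j=\arg(t-y_j)-(1-\theta)\arg(x_1-y_j)+\operatorname{Im}\ell_j\in\mathbb R.$$

Fix $j\ne k$, and let $\alpha$ be the function of Lemma 2 for the pair $(y_j,y_k)$. By symmetry, $\ell_j$ and $\ell_k$ are the values at $v=y_k$ and $v=y_j$ of the single function
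$$v\mapsto\Lambda\big(x_2,\dots,x_N;\ v,(y_l)_{l\ne j,k}\big).$$
Integrating (4) from $y_j$ to $y_k$ gives $\operatorname{Im}(\ell_j-\ell_k)=-\theta\int\alpha\,d\lambda$. Since $\alpha(\infty)=0$, we may add an atom at $\infty$ to make $\lambda$ a probability measure on $\Sigma$. Then
$$\phi_j-\phi_k=\alpha(t)-\Big[(1-\theta)\,\alpha(x_1)+\theta\int_\Sigma\alpha\,d\lambda\Big].\tag{6}$$

Because $0<\theta\le1$, the bracket is an average of values of $\alpha$. Lemma 2 gives $|\phi_j-\phi_k|<\pi$. This holds for every pair, so the real numbers $\phi_1,\dots,\phi_N$ lie in an interval of length less than $\pi$. Hence the sum (5) is nonzero, which proves (3).

Next take $t=x_1$. Then (6) equals $\theta\,[\alpha(x_1)-\int\alpha\,d\lambda]$, so the $\phi_j$ lie in an interval of length less than $\theta\pi$. Projecting onto the bisector of the corresponding sector gives
$$|P_N|\ge\cos(\pi\theta/2)\sum_j|x_1-y_j|^\theta\,|e^{\ell_j}|\ge\cos(\pi\theta/2)^{N-1}Q_N.$$
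This completes the induction.

Both (3) and part 3 are unchanged when $t$ and all the $x_i,y_j$ are translated by $-i\varepsilon$. So they remain true when $\operatorname{Im}y_j\le0$. Parts 1 and 2 now follow from (3), Lemma 1 and symmetry in the $x_i$. ∎

## 3. Permutations and entropic transport

For marginals $\mu_1,\dots,\mu_d$ and bounded $c$, put $V(c)=\sup_\Pi\{\int c\,d\Pi-H(\Pi)\}$.

**Lemma 3.** *Let $T=T_1\times\dots\times T_d$ be a product of Borel maps. The value $V(c\circ T)$ for the marginals $\mu_j$ equals the value $V(c)$ for the marginals $(T_j)_\#\mu_j$.*

*Proof.* Pushing a coupling forward does not increase $H$. Conversely, a coupling of the image measures with density $w$ against their product lifts to the coupling with density $w\circ T$, which has the same entropy. ∎

The next lemma is a form of the large deviation principle for random permutations [T, KKRW], as used in [AJ]. We include a direct proof.

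**Lemma 4.** *Let $K_1,\dots,K_d$ be compact intervals, and let $c$ be continuous on their product. For each $N$ let $a_{j,1},\dots,a_{j,N}\in K_j$, with empirical measures converging weakly to $\mu_j$. For independent uniform $\sigma_1,\dots,\sigma_d\in S_N$,*
$$\frac1N\log\mathbf E\exp\sum_{i=1}^Nc(a_{1,\sigma_1(i)},\dots,a_{d,\sigma_d(i)})\longrightarrow V(c).$$

*Proof.* Both sides are $1$-Lipschitz in $c$ for the supremum norm. Partition each $K_j$ into finitely many short intervals $K_{jk}$ whose relative boundaries are $\mu_j$-null. It suffices to treat functions $c$ taking a constant value $c_r$ on each product box $r$. By Lemma 3, $V(c)$ is then the value of the finite problem with marginals $(\mu_j(K_{jk}))_k$.

Let $N_{jk}$ be the number of points $a_{j,i}$ in $K_{jk}$, so that $N_{jk}/N\to\mu_j(K_{jk})$. The numbers of permuted $d$-tuples in the boxes form a table with margins $N_{jk}$. Each such table $n=(n_r)$ has probability
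$$\frac{\prod_{j,k}N_{jk}!}{N!^{\,d-1}\prod_rn_r!}=\exp\big(-NH(n/N)+O(\log N)\big),$$
by Stirling's formula. There are polynomially many tables. So the left side in the lemma equals
$$\max_n\Big\{\sum_rc_rn_r/N-H(n/N)\Big\}+o(1).$$

The expression in braces is continuous on the simplex, and every limit point of tables $n/N$ has the limiting marginals. Conversely, let $\pi$ have the limiting marginals and let $0<\varepsilon<1$. For large $N$, the table $\lfloor(1-\varepsilon)N\pi_r\rfloor$ has margins at most $N_{jk}$. Its total deficit is the same for each $j$, and equals $\varepsilon N+O(1)$. Adding units one at a time completes it to a table with margins $N_{jk}$. Hence the maxima converge to $V(c)$. ∎

## 4. Proof of Theorem A

**Proposition 5.** *Let $0<\theta\le1$ and $a,b\in\mathbb R^N$, with all $b_j>0$ if $\odot=\times$. Let $I$ be the convex hull of the numbers $a_i\odot b_j$, and put*
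$$p_{a,b}(z)=\frac1{N!}\sum_{\sigma\in S_N}\prod_i(z-a_i\odot b_{\sigma(i)})^\theta.$$
*There is a probability measure $\rho_{a,b}$ on $I$ such that*
$$p_{a,b}(z)=\exp\big(N\theta L_{\rho_{a,b}}(z)\big),\qquad z\in\mathbb H\cup(\max I,\infty).\tag{7}$$

*Proof.* Write $p=p_{a,b}$. In the two cases, $N!\,p(z)$ equals
$$P_N(z-a_1,\dots,z-a_N;\,b)\qquad\text{or}\qquad\Big(\prod_jb_j^\theta\Big)P_N(z/b_1,\dots,z/b_N;\,a).$$
By Theorem D and the chain rule, $p$ has no zeros in $\mathbb H$, and $g=p'/(N\theta p)$ satisfies $\operatorname{Im}g\le0$ there.

The function $z^{-N\theta}p(z)$ extends holomorphically to $\infty$ with value $1$, so $zg(z)\to1$. Hence $g=G_\rho$ for a probability measure $\rho$.

On each component of $\mathbb R\setminus I$, the boundary values of all the terms of $p$ share one constant argument. So $g$ extends continuously with real values there, and $\rho$ is supported in $I$. Integrating $g=G_\rho$ and comparing at $\infty$ gives (7). ∎

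From now on $\theta=1/\beta$.

**Part 1.** Let $a_i$ and $b_i$ be the $i/N$-quantiles of $\mu$ and $\nu$. If $\odot=\times$, add $1/N$ to each $b_i$. Write $p_N=p_{a,b}$ and $\rho_N=\rho_{a,b}$. The measure $\rho_N$ is supported within $O(1/N)$ of $J$.

For $z>\max J$, apply Lemma 4 with $c=\theta\log(z-x\odot y)$. It gives
$$U_{\rho_N}(z)=\frac\beta N\log p_N(z)\longrightarrow\beta V(c)=F_\beta(z).$$
So every weak limit point $\rho$ of $(\rho_N)$ is a probability measure on $J$ with $U_\rho=F_\beta$ on $(\max J,\infty)$.

A compactly supported finite signed measure is determined by its potential at large real $z$, since the expansion at infinity gives its moments. This proves uniqueness. It also shows that
$$\rho_N\to\mu\boxdot_\beta\nu\quad\text{weakly}.\tag{8}$$

**Part 2.** Take $\nu=(1-\tau)\delta_0+\tau\delta_1$. By Lemma 3 and part 1,
$$U_{\mu\boxtimes_\beta\nu}(z)=F_\beta(z)=(1-\tau)\log z+C_\beta(z),\qquad z>\max(0,\max I_\mu).\tag{9}$$
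So $C_\beta$ is the potential of the signed measure $\mu\boxtimes_\beta\nu-(1-\tau)\delta_0$.

Translating $\mu$ translates $C_\beta$. Hence for each $s\in\mathbb R$ there is a signed measure $m_s$ of mass $\tau$ with $U_{m_s}=C_\beta$ to the right of $I_\mu\cup\{s\}$. It is supported in the convex hull of $I_\mu\cup\{s\}$ and is nonnegative off $\{s\}$. By uniqueness, $m_s$ does not depend on $s$, so it is nonnegative everywhere. Take $s\in I_\mu$ and set $[\mu]_{\tau,\beta}=m_s/\tau$.

**Part 3.** For bounded $c$, the function $\beta\mapsto\beta V(c/\beta)$ is a finite supremum of affine functions. So it is convex, and hence continuous on $(0,\infty)$. By (2),
$$\int c\,d(\mu\otimes\nu)\le\beta V(c/\beta)\le\beta\log\int e^{c/\beta}\,d(\mu\otimes\nu),$$
and the right side tends to the left side as $\beta\to\infty$. Compactness and uniqueness turn these statements about potentials into weak convergence of the measures. The case $\beta=1$ is (1).

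**Part 4.** For $z\in\mathbb H$ put $A_\rho(z)=\frac1\pi\operatorname{Im}L_\rho(z)$. If $s$ is not an atom of $\rho$, then $A_\rho(s+i\eta)\to\rho((s,\infty))$ as $\eta\downarrow0$.

By (7), the moments of $\rho_{a,b}$ are continuous in $a$. So $N\theta L_{\rho_{a,b}}(z)$ is a logarithm of $p_{a,b}(z)$ that is continuous in $a$. By Theorem D(2), raising one coordinate from $a_i$ to $\tilde a_i$ changes $A_{\rho_{a,b}}(z)$ by
$$\frac1{\pi N}\int\big[\arg(z-\tilde a_i-u)-\arg(z-a_i-u)\big]\lambda(du)\ \in\ [0,1/N].\tag{10}$$

Put $D(\mu',\mu)=\sup_s\{\mu'((s,\infty))-\mu((s,\infty))\}$. Let $a',a$ be the increasing quantile vectors of $\mu',\mu$. Let $k/N$ be the value of $D$ for their empirical measures. Then $k/N\le D(\mu',\mu)+2/N$, and $a_i'\le a_{i+k}$ for $i\le N-k$.

For large $M$, consider the vector $(a_{k+1},\dots,a_N,M,\dots,M)\in\mathbb R^N$. It dominates $a'$ coordinatewise. Up to order, it is obtained from $a$ by raising $k$ coordinates. So (10) gives $A_{\rho_{a',b}}\le A_{\rho_{a,b}}+k/N$. Let $N\to\infty$ using (8), and then let $z$ approach the real axis. We obtain
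$$D(\mu'\boxplus_\beta\nu,\ \mu\boxplus_\beta\nu)\le D(\mu',\mu).$$
Since $\boxplus_\beta$ is commutative, this proves both monotonicity and the Kolmogorov inequality.

The probability measures on $\mathbb R$ form a complete space under $d_K$, and the compactly supported ones are dense. So $\boxplus_\beta$ has a unique continuous extension. At $\beta=1$ this is the usual free convolution, which satisfies the same inequality [BV].

Finally, suppose both supports are bounded above and $z$ exceeds the sum of their suprema. Let $\mu^n,\nu^n$ be the images of $\mu,\nu$ under $t\mapsto t_n:=\max(t,-n)$, with $n$ large. By part 1 and Lemma 3,
$$\int\log(z-t)\,(\mu^n\boxplus_\beta\nu^n)(dt)=\sup_\Pi\Big\{\int\log(z-x_n-y_n)\,d\Pi-\beta H(\Pi)\Big\},$$
where $\Pi$ couples $\mu$ and $\nu$. All the integrands are bounded below by one constant.

The measures on the left decrease stochastically to $\mu\boxplus_\beta\nu$. So the left side increases to $U_{\mu\boxplus_\beta\nu}(z)$, by monotone convergence of quantile functions. The right side increases to $F_\beta(z)$, by monotone convergence and an interchange of suprema. ∎

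## 5. Proof of Theorem B

**Reduction to $z\in\mathbb H$.** All the quantities are invariant under complex conjugation. For real $s$, monotone convergence gives $U_\rho(s+i\eta)\downarrow U_\rho(s)$ as $\eta\downarrow0$.

The transport objective at $s+i\eta$ is upper semicontinuous on the weakly compact set of all couplings, and it decreases pointwise to the objective at $s$. Maxima of a decreasing family of upper semicontinuous functions on a compact space converge to the maximum of the limit. Hence $F_\beta(s+i\eta)\downarrow F_\beta(s)$, and likewise for $F_1^{(d)}$. It therefore suffices to prove the inequalities on $\mathbb H$.

**The inequalities in part 2.** Let $q_N$ be $p_N$ with every factor replaced by its modulus. For $z\in\mathbb H$, equations (7) and (8) and Lemma 4 give
$$\frac\beta N\log|p_N(z)|\to U_{\mu\boxdot_\beta\nu}(z),\qquad\frac\beta N\log q_N(z)\to F_\beta(z).$$
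Theorem D(3) and the triangle inequality give $\cos(\pi\theta/2)^{N-1}q_N\le|p_N|\le q_N$. The inequalities follow.

**The upper bound in part 1.** Let $\rho=\mu_1\boxplus\dots\boxplus\mu_d$, and take points $a_{j,i}$ as in Lemma 4. The polynomial
$$\mathbf E\prod_i\Big(z-\sum_ja_{j,\sigma_j(i)}\Big)$$
is a $d$-fold finite free convolution. Its roots are real and uniformly bounded, and their empirical measure converges weakly to $\rho$ ([MSS, AP]; see [AJ, Proposition 3.3 and Theorem 4.1]). The triangle inequality and Lemma 4 give $U_\rho\le F_1^{(d)}$ on $\mathbb H$.

**The lower bound in part 1.** Put $h=1/G_\rho$. The subordination theorem [Bi, BB] provides holomorphic maps $\omega_j:\mathbb H\to\mathbb H$ with $\omega_j(i\eta)/(i\eta)\to1$ as $\eta\to\infty$, and
$$G_{\mu_j}(\omega_j)=1/h,\qquad\sum_j\omega_j=z+(d-1)h.\tag{11}$$
The case of general $d$ follows from $d=2$ by composition. Consequently
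$$L_\rho(z)=\sum_jL_{\mu_j}(\omega_j)-(d-1)\log h,\tag{12}$$
since both sides have derivative $1/h$ and both equal $\log z+o(1)$ as $z\to i\infty$.

Fix $z\in\mathbb H$. We use the complex density of [AJ, §2.4],
$$W=h^{d-1}\,\frac{z-\sum_jx_j}{\prod_j(\omega_j-x_j)}.$$
Let $\mathbf E$ now denote integration against $\mu_1\otimes\dots\otimes\mu_d$. By (12), every coupling satisfies
$$\int\log\Big|z-\sum_jx_j\Big|\,d\Pi=U_\rho(z)+\int\log|W|\,d\Pi.$$
So (2) and the Cauchy–Schwarz inequality give
$$F_1^{(d)}(z)-U_\rho(z)\le\log\mathbf E|W|\le\tfrac12\log\mathbf E|W|^2.\tag{13}$$

Put $u_j=h/(\omega_j-x_j)-1$. These variables are independent, and they are centred by (11). The second identity in (11) gives
$$W=\Big(1-\sum_j\frac{u_j}{1+u_j}\Big)\prod_j(1+u_j)=\sum_{S\subset\{1,\dots,d\}}(1-|S|)\prod_{j\in S}u_j,$$
and the terms of this sum are orthogonal. Taking imaginary parts in the first identity in (11) gives
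$$\mathbf E|u_j|^2=\frac{\operatorname{Im}h}{\operatorname{Im}\omega_j}-1=\frac{s_j}{1-s_j},\qquad s_j:=1-\frac{\operatorname{Im}\omega_j}{\operatorname{Im}h}\in[0,1).$$
Moreover $s:=\sum_js_j=1-\operatorname{Im}z/\operatorname{Im}h<1$.

For $d=2$ we obtain
$$\mathbf E|W|^2=1+\frac{s_1s_2}{(1-s_1)(1-s_2)}\le2.$$
For general $d$, the mean and variance of a sum of independent Bernoulli$(s_j)$ variables give
$$\mathbf E|W|^2=\sum_S(1-|S|)^2\prod_{j\in S}\frac{s_j}{1-s_j}=\frac{(1-s)^2+s-\sum_js_j^2}{\prod_j(1-s_j)}.$$
The numerator is at most $1-\sum_js_j^2\le\prod_j(1-s_j^2)$. Hence $\mathbf E|W|^2\le\prod_j(1+s_j)\le e$. Both lower bounds now follow from (13). The optimality claims in parts 1 and 2 are proved in §6.2.

**Part 3.** Fix $s\in\mathbb R$. For $0<\eta<1$ put $f_\eta(t)=\log|s+i\eta-t|/\log\eta$. For a constant $K$, we have on $J$
$$\mathbf 1_{t=s}-\frac K{|\log\eta|}\le f_\eta(t)\le1,$$
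and $f_\eta(t)\to\mathbf 1_{t=s}$ as $\eta\downarrow0$. For $\rho=\mu\boxplus_\beta\nu$ it follows that $U_\rho(s+i\eta)/\log\eta\to\rho(\{s\})$. Also
$$\frac{F_\beta(s+i\eta)}{\log\eta}=\inf_\Pi\Big\{\int f_\eta(x+y)\,d\Pi+\frac{\beta H(\Pi)}{|\log\eta|}\Big\}\longrightarrow\inf_\Pi\Pi(x+y=s).$$
The lower limit uses the bound on $f_\eta$ and $H\ge0$. The upper limit uses dominated convergence for each fixed $\Pi$. By parts 1 and 2, $F_\beta-U_\rho$ is bounded on $\mathbb H$, so the two limits agree. ∎

## 6. Proof of Theorem C

Suppose $F_\beta=L_\rho$ for large real $z$, and let $\Pi_z$ be an optimal coupling at such a point $z$. The function $\zeta\mapsto F_\beta(\zeta)-\int\log(\zeta-x\odot y)\,d\Pi_z$ has a minimum at $\zeta=z$. Hence
$$G_\rho(z)=\int\frac{d\Pi_z}{z-x\odot y}.\tag{14}$$
The same holds with $d$ marginals.

### 6.1. Two-point laws with $(p,q)\neq(\frac12,\frac12)$

Put $c_{ij}=a_i\odot b_j$ and
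$$R(z)=\frac{(z-c_{00})(z-c_{11})}{(z-c_{01})(z-c_{10})}.$$
For addition, a translation gives $R=(z^2-A^2)/(z^2-B^2)$ with $A>B\ge0$. For multiplication we take $(b_0,b_1)=(0,1)$, so that $R=(z-a_1)/(z-a_0)$. In both cases $R$ maps $\mathbb H$ injectively into $\mathbb C\setminus(-\infty,0]$, and its image contains $\mathbb H$. In particular, $r=R^\theta$ is holomorphic on $\mathbb H$ and $r'\ne0$ there.

A coupling is determined by its mass $m$ at $(a_1,b_1)$. For large real $z$ the optimal $m$ is interior, because the entropy has infinite slope at the endpoints. It therefore satisfies
$$m(1-p-q+m)=r\,(p-m)(q-m).$$
Completing the square gives
$$\big[2(1-r)m+1-(p+q)(1-r)\big]^2=\Delta(r),\tag{15}$$
where
$$\Delta(r)=(p-q)^2r^2+2\big[p(1-p)+q(1-q)\big]r+(1-p-q)^2 .$$

The polynomial $\Delta$ has a simple root $r_0<0$. If $p\ne q$, this is because its discriminant is $16pq(1-p)(1-q)>0$ and its roots have negative sum. If $p=q\ne\frac12$, it is linear with positive coefficients.

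Suppose that $\beta<1$ and $F_\beta$ is the potential of $\rho$. By (14),
$$G_\rho(z)=\frac{1-p-q}{z-c_{00}}+\frac p{z-c_{10}}+\frac q{z-c_{01}}+m(z)\frac{R'(z)}{R(z)}.$$
So $m$ continues holomorphically to $\mathbb H$. By (15), $\Delta(r(z))$ is then the square of a holomorphic function on $\mathbb H$.

Since $\beta<1$, there is $z_0\in\mathbb H$ with $R(z_0)=|r_0|^\beta e^{i\pi\beta}$. Then $r(z_0)=r_0$, so $\Delta(r(z))$ has a simple zero at $z_0$. This is a contradiction.

Together with Theorem A, this proves the first assertion of part 1 and the multiplicative case of part 2. For compression take $q=\tau$ and $p\ne\frac12$. The second equality in (9) holds for all $\beta>0$. So if $C_\beta/\tau$ were a potential, the multiplicative $F_\beta$ would be one too.

### 6.2. The additive case $p=q=\frac12$

Every coupling is a mixture of the two deterministic couplings, with weights $t$ and $1-t$. Its entropy is $t\log(2t)+(1-t)\log(2(1-t))$. Maximising over $t$ gives, for $z\notin\{\pm A,\pm B\}$,
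$$F_\beta(z)=\beta\log\frac{|z^2-A^2|^{\theta/2}+|z^2-B^2|^{\theta/2}}2.\tag{16}$$

If $\beta\ge\frac12$, apply Proposition 5 with $N=2$ and exponent $\theta/2\le1$. It gives a probability measure $\rho$ with
$$e^{\theta L_\rho(z)}=\tfrac12(z-B)^{\theta/2}(z+B)^{\theta/2}\big(1+R(z)^{\theta/2}\big)\tag{17}$$
on $\mathbb H\cup(A,\infty)$. So $F_\beta$ is a potential.

Conversely, if $F_\beta$ is the potential of $\rho$, then (17) holds on $\mathbb H$ by analytic continuation. For $\beta<\frac12$, its right side vanishes at the point of $\mathbb H$ where $R=e^{2\pi i\beta}$, which is impossible. This completes part 1.

**Optimality in Theorem B.** Take $\mu=\nu=\frac12(\delta_{-1}+\delta_1)$, so that $A=2$ and $B=0$. Letting $z\to\sqrt2$ from above in (16) and (17) gives
$$F_\beta(\sqrt2)-U_{\mu\boxplus_\beta\nu}(\sqrt2)=-\beta\log\cos\frac\pi{4\beta}.$$
This equals $\frac12\log2$ at $\beta=1$. As $\beta\to\infty$ it is asymptotic to $\pi^2/(32\beta)$, while the error allowed in Theorem B(2) is asymptotic to $\pi^2/(8\beta)$.

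**Remark.** For this pair, expanding (17) shows that $\mu\boxplus_2\nu$ has fourth moment $7$ and eighth moment $395/4$. The high-temperature convolution $\mu\oplus_c\nu$ of [M] has fourth moment $8-2c/(c+1)$, which equals $7$ only at $c=1$. Its eighth moment is then $791/8$. So the two families are different.

### 6.3. Three or more marginals

The case $\beta=1$ is [AJ, Theorem 2.2]. Appending marginals $\delta_0$ does not change the value function, so §6.1 settles $\beta<1$. It remains to give a counterexample for $d=3$ and $0<\theta<1$.

Let
$$\mu_j=(1-\varepsilon)\delta_0+\varepsilon\delta_{v_j},\qquad(v_1,v_2,v_3)=(2,2,-3).$$
For $S\subset\{1,2,3\}$ put $v_S=\sum_{j\in S}v_j$. Then $v_S\le4$, and $v_S=1$ only for $S=\{1,2,3\}$. A coupling is a nonnegative vector $(\pi_S)$ with $\sum_S\pi_S=1$ and $\sum_{S\ni j}\pi_S=\varepsilon$ for each $j$.

On the domain
$$\Omega=\{z\in\mathbb C\setminus(-\infty,4]:\ |z-2|>\tfrac12,\ |z+3|>\tfrac12\}$$
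define
$$k_S(z)=\frac{(z-v_S)^\theta\,z^{\theta(|S|-1)}}{\prod_{j\in S}(z-v_j)^\theta}.$$
These functions are holomorphic and bounded, and $k_S=1$ when $|S|\le1$. We look for a solution of the marginal constraints of the form
$$\pi_S=\varepsilon^{|S|}k_S\,w_0\,w_S,\qquad w_S=\prod_{j\in S}w_j.\tag{18}$$
With $\kappa_S=\varepsilon^{|S|-1}k_S$, the constraints become
$$w_0\Big(1+\varepsilon\sum_{j=1}^3w_j+\varepsilon\sum_{|S|\ge2}\kappa_Sw_S\Big)=1,\qquad w_0\Big(w_j+\sum_{S\ni j,\ |S|\ge2}\kappa_Sw_S\Big)=1\quad(j=1,2,3).$$

Regard $\varepsilon$ and $(\kappa_S)_{|S|\ge2}$ as independent parameters. When they all vanish, $w=(1,1,1,1)$ is a solution with invertible Jacobian. By the holomorphic implicit function theorem, for small $\varepsilon>0$ there is a solution that is holomorphic on all of $\Omega$. It satisfies $w_j=1+O(\varepsilon)$ uniformly on $\Omega$, and it is real, hence positive, for $z>4$.

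For $z>4$, the vector (18) is therefore a coupling $\pi$. Its density is $(z-x_1-x_2-x_3)^\theta$ times a product of positive functions of single coordinates. So the objective at any coupling $\pi'$ equals the objective at $\pi$ minus $\beta\sum_S\pi_S'\log(\pi_S'/\pi_S)$. Hence $\pi$ is optimal.

Suppose $F_\beta^{(3)}$ were the potential of $\rho$. By (14) and analytic continuation,
$$G_\rho(z)=\sum_S\frac{\pi_S(z)}{z-v_S}\qquad\text{on }\Omega\cap\mathbb H.$$
Put $z=1+se^{i\varphi}$ with $0<\varphi<\pi$, and let $s\downarrow0$. Every term stays bounded except the one with $S=\{1,2,3\}$, which equals
$$\varepsilon^3\,4^{-\theta}s^{\theta-1}\,e^{i[(\theta-1)\varphi-2\pi\theta]}\,\big(1+O(\varepsilon)+O(s)\big).$$
As $\varphi\uparrow\pi$, we have $\sin[(\theta-1)\varphi-2\pi\theta]\to\sin\pi\theta>0$. Fix $\varphi<\pi$ for which this sine is positive, and then fix $\varepsilon$ small enough. Since $\theta<1$, we obtain $\operatorname{Im}G_\rho(z)\to+\infty$ as $s\downarrow0$. This contradicts $\operatorname{Im}G_\rho<0$ on $\mathbb H$. ∎

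## References

- [AJ] O. Arizmendi, S. G. G. Johnston, *Free probability via entropic optimal transport*, arXiv:2309.12196.
- [AP] O. Arizmendi, D. Perales, *Cumulants for finite free convolution*, J. Combin. Theory Ser. A 155 (2018).
- [Ba] A. Barvinok, *Computing the permanent of (some) complex matrices*, Found. Comput. Math. 16 (2016).
- [BB] S. T. Belinschi, H. Bercovici, *A new approach to subordination results in free probability*, J. Anal. Math. 101 (2007).
- [BHVW] P. Brändén, J. Haglund, M. Visontai, D. G. Wagner, *Proof of the monotone column permanent conjecture*, arXiv:1010.2565.
- [Bi] P. Biane, *Processes with free increments*, Math. Z. 227 (1998).
- [BV] H. Bercovici, D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993).
- [CBG] F. Concetti, D. Belius, G. Genovese, *Variational formula for the logarithmic potential of free additive convolutions*, arXiv:2506.19064.
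- [G] J. H. Grace, *The zeros of a polynomial*, Proc. Cambridge Philos. Soc. 11 (1902).
- [H] O. Heinävaara, *Convolution comparison measures*, arXiv:2602.10373.
- [KKRW] R. Kenyon, D. Král', C. Radin, P. Winkler, *Permutations with fixed pattern densities*, Random Structures Algorithms 56 (2020).
- [M] P. Mergny, *Stability of the Markov–Krein transform under classical convolutions*, arXiv:2610.18436.
- [MS] J. A. Mingo, R. Speicher, *Free Probability and Random Matrices*, Springer, 2017.
- [MSS] A. Marcus, D. A. Spielman, N. Srivastava, *Finite free convolutions of polynomials*, arXiv:1504.00350.
- [T] J. Trashorras, *Large deviations for symmetrised empirical measures*, J. Theoret. Probab. 21 (2008).
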